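\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{An Elementary Proof of Relative Mirabolic Multiplicity One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field, $P<\GL_n(F)$ the mirabolic subgroup, and $H=\GL_1(F)\times\GL_{n-1}(F)$. Gurevich proved that on an irreducible smooth $H$-distinguished representation of $\GL_n(F)$, all $P\cap H$-invariant functionals are $H$-invariant. We give a one-page proof, valid in every characteristic. The representation is a quotient of the Schwartz space of $F^n\times F^n$, and a direct computation shows that torus-invariant distributions on this space are symmetric in the two factors.
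\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field of any characteristic, and let $G=\GL_n(F)$ with $n\geq2$. A smooth complex representation of $G$ is called \emph{distinguished} by a subgroup if it carries a non-zero linear functional invariant under that subgroup. We are concerned with the block diagonal subgroup $H=\GL_1(F)\times\GL_{n-1}(F)$ and with the mirabolic subgroup $P$, formed by the matrices in $G$ with last row $(0,\ldots,0,1)$. Our purpose is a short proof of the following result, which is \cite[Theorem 1.1]{gur} when $F$ has characteristic $0$.

\begin{thm}\label{main}
Let $(\pi,V)$ be an irreducible smooth $H$-distinguished representation of $G$. Then each $P\cap H$-invariant linear functional on $V$ is $H$-invariant.
\end{thm}

The $H$-invariant functional is unique up to a scalar (\cite{jr}, and \cite[Theorem B]{ags} in any characteristic). So, as in \cite{gur}, it follows that the $P\cap H$-invariant functionals on $V$ form a line.

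The argument gives a more general statement. Write $A$ for the diagonal torus of $G$, and put $L=\{1\}\times\GL_{n-1}(F)<H$.

\begin{thm}\label{general}
Let $(\pi,V)$ be an irreducible smooth $L$-distinguished representation of $G$, and let $K<G$ be any subgroup containing $A$. Then each $K$-invariant linear functional on $V$ is invariant under the transposed group ${}^tK$.
\end{thm}

Theorem \ref{main} is a relative counterpart of Bernstein's theorem on $P$-invariant distributions \cite{bern}. Gurevich's proof passes from $G/H$ to its tangent space, and then to the nilpotent cone, by Luna's slice theorem, an analysis of the closed orbits, Frobenius descent and Bernstein's theorem. It ends by constructing and classifying the invariant distributions on the cone. Lu \cite[Section 6]{lu} shortened the last step by proving invariance under transposition on the tangent space, while keeping Gurevich's descent. Theorem \ref{main} can also be extracted from Chan's multiplicity one theorem for standard modules \cite{chan}, a much deeper result which contains the multiplicity one theorem of \cite{agrs} for general linear groups.

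The point of this note is that no descent is needed. The space $G/L$ is a \emph{closed} orbit in the linear space $F^n\times F^n$, so the problem is linear from the start. On that space the automorphism $g\mapsto{}^tg^{-1}$ is realized by exchanging the two factors, and invariance under $A$ alone forces invariance under the exchange.

Two of the ideas involved are borrowed. Deducing invariance under a full group from mirabolic invariance together with a transposition symmetry is the way Bernstein's theorem is recovered from \cite{agrs}, and it is also Lu's method. The symmetry of $A$-invariant distributions (Lemma \ref{sym}) is established by Aizenbud, Gourevitch and Sayag in the proof of their non-archimedean Key Lemma \cite[Section 3]{ags}, a lemma they attribute to Rallis and Schiffmann \cite[Section 10.1]{rs}. The proof in \cite{ags} uses a stratification and the Fourier transform. We instead check the symmetry directly on the test functions familiar from Tate's thesis. As a result, the only substantial theorem we quote in proving Theorems \ref{main} and \ref{general} is the Gelfand--Kazhdan description of the contragredient, on which the proofs of Gurevich and Lu rely as well. We do not address representations distinguished by $\GL_k(F)\times\GL_{n-k}(F)$ with $1<k<n-1$, for which see \cite{gur,lu}.

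Section 2 fixes notation and states the facts we quote. Section 3 proves the symmetry of distributions, and Section 4 deduces the two theorems from it.

\section{Tools and preliminaries}

\subsection{Notation}
Let $\OO$ be the ring of integers of $F$ and $\varpi$ a uniformizer. Let $Z$ be the center of $G$, and set $\theta(g)={}^tg^{-1}$.

For a locally compact totally disconnected space $X$, let $\Sch(X)$ be the space of locally constant complex functions on $X$ with compact support. A \emph{distribution} is a linear functional on $\Sch(X)$. We have $\Sch(X\times X')=\Sch(X)\otimes\Sch(X')$. A group acting on $X$ acts on $\Sch(X)$ by $(gf)(x)=f(g^{-1}x)$.

Elements of $F^n$ are columns. On $W=F^n\times F^n$ we define an action of $G$ and an involution $\sigma$ by
$$g(x,y)=(gx,\theta(g)y),\qquad \sigma(x,y)=(y,x).$$
Then, both on $W$ and on $\Sch(W)$,
\begin{equation}\label{swap}
\sigma g\sigma=\theta(g)\qquad(g\in G).
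\end{equation}

\subsection{Quoted facts}
Since $G$ and $L$ are unimodular, $G/L$ has a non-zero $G$-invariant positive Radon measure. If $G$ acts continuously and transitively on a locally compact totally disconnected space $Y$, and $L$ is the stabilizer of a point, then the orbit map $G/L\to Y$ is a homeomorphism. For these generalities see \cite[Section 1]{bz}. We also use the following.

\begin{thm}[Gelfand--Kazhdan \cite{gk}; see {\cite[Theorem 7.3]{bz}}]\label{gk}
The smooth contragredient $\widetilde\rho$ of an irreducible smooth representation $\rho$ of $G$ is isomorphic to $\rho\circ\theta$.
\end{thm}

\section{The linear problem}

\begin{lem}\label{sym}
Every $A$-invariant distribution $D$ on $W$ satisfies $D\circ\sigma=D$.
\end{lem}

\begin{proof}
We must show that the bilinear form $\beta(f,f')=D(f\otimes f')$ on $\Sch(F^n)$ is symmetric. An element $a\in A$ sends $f\otimes af'$ to $af\otimes f'$, so
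\begin{equation}\label{bal}
\beta(af,f')=\beta(f,af')\qquad(a\in A).
\end{equation}

For a smooth character $\chi$ of $\OO^\times$, define $\phi_\chi\in\Sch(F)$ to be $1_{\OO}$ if $\chi$ is trivial, and to be $\chi$ extended by zero otherwise. The $F^\times$-dilates of the functions $\phi_\chi$ span $\Sch(F)$. Indeed, their span contains $1_{\OO^\times}=1_{\OO}-1_{\varpi\OO}$, hence all smooth characters of $\OO^\times$ extended by zero, hence $\Sch(\OO^\times)$. By dilation it contains $\Sch(F^\times)$, and $\Sch(F)=\Sch(F^\times)+\mathbb{C}1_{\OO}$.

Therefore $\Sch(F^n)$ is spanned by the functions $a\phi_\chi$, where $a\in A$, where $\chi=(\chi_1,\ldots,\chi_n)$ is now a smooth character of $(\OO^\times)^n<A$, and where $\phi_\chi=\phi_{\chi_1}\otimes\cdots\otimes\phi_{\chi_n}$. It suffices to check symmetry on a pair $a\phi_\chi$, $b\phi_\eta$. The group $(\OO^\times)^n$ acts on these two functions by $\chi^{-1}$ and $\eta^{-1}$ respectively. If $\chi\neq\eta$, then \eqref{bal} shows that $\beta$ vanishes on the pair in both orders. If $\chi=\eta$, then \eqref{bal} and the commutativity of $A$ give
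\[
\beta(a\phi_\chi,b\phi_\chi)=\beta(\phi_\chi,ab\phi_\chi)=\beta(b\phi_\chi,a\phi_\chi).\qedhere
\]
\end{proof}

\begin{cor}\label{transp}
Let $V$ be a quotient of the $G$-module $\Sch(W)$, and let $K<G$ be a subgroup containing $A$. Then each $K$-invariant functional $\ell$ on $V$ is ${}^tK$-invariant.
\end{cor}

\begin{proof}
The pullback $D$ of $\ell$ to $\Sch(W)$ is invariant under $K$, and so under $\sigma$ by Lemma \ref{sym}. By \eqref{swap}, it is invariant under $\sigma K\sigma={}^tK$. Since $\Sch(W)\to V$ is onto, so is $\ell$.
\end{proof}

\section{Application to representation theory}

\begin{lem}\label{quot}
Every irreducible smooth $L$-distinguished representation $(\pi,V)$ of $G$ is a quotient of $\Sch(W)$.
\end{lem}

\begin{proof}
Consider the closed $G$-stable set
$$Y=\{(x,y)\in W\;:\;{}^tx\,y=1\}$$
and its point $w_0=(e_1,e_1)$, where $e_1$ is the first standard basis vector. The stabilizer of $w_0$ is $L$. Given $(x,y)\in Y$, let $g$ be a matrix whose first column is $x$ and whose other columns form a basis of $\{z:{}^tz\,y=0\}$. Then $g$ is invertible, $ge_1=x$ and ${}^tg\,y=e_1$, so $gw_0=(x,y)$. Thus $Y\cong G/L$. Let $\mu$ be a non-zero invariant positive Radon measure on $Y$.

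Let $\lambda\neq0$ be an $L$-invariant functional for $\pi$. As $\theta(L)=L$, it is also $L$-invariant for the irreducible representation $\rho=\pi\circ\theta$ on $V$. So each $v\in V$ defines a locally constant function $c_v$ on $Y$ by $c_v(gw_0)=\lambda(\rho(g^{-1})v)$, and $c_{\rho(g)v}=gc_v$. Put
$$\langle\Phi,v\rangle=\int_Y\Phi\,c_v\,d\mu\qquad(\Phi\in\Sch(W),\ v\in V).$$
The integrand has compact support because $Y$ is closed in $W$. This pairing between $\Sch(W)$ and $\rho$ is $G$-invariant. It is non-zero: take $v$ with $c_v(w_0)=\lambda(v)\neq0$, and let $\Phi$ be the characteristic function of a small compact open neighborhood of $w_0$. Since $\Sch(W)$ is a smooth representation, we obtain a non-zero $G$-map $\Sch(W)\to\widetilde\rho$. By Theorem \ref{gk}, $\widetilde\rho\cong\rho\circ\theta=\pi$, and the map is onto because $\pi$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
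Combine Lemma \ref{quot} with Corollary \ref{transp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The center $Z$ acts on $V$ by a character, which is trivial because $Z<H$ and $\pi$ is $H$-distinguished. A $P\cap H$-invariant functional $\ell$ is therefore invariant under $K=Z(P\cap H)$. This group contains $A$ and all upper triangular unipotent matrices in $H$. Since $L<H$, Theorem \ref{general} applies, and $\ell$ is also invariant under the lower triangular unipotent matrices in $H$. By Gaussian elimination, these three subgroups generate $H$.
\end{proof}

\begin{rem}
The same argument recovers the distributional form of the theorem, \cite[Corollary 4.3]{gur}: every $P\cap H$-invariant distribution on $G/H$ is $H$-invariant. Indeed, $H=Z\times L$, so restriction to $Y$ followed by integration over $Z$ gives $G$-equivariant surjections $\Sch(W)\to\Sch(G/L)\to\Sch(G/H)$. The center acts trivially on $\Sch(G/H)$, and Corollary \ref{transp} applies with $K=Z(P\cap H)$.
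\end{rem}

\end{document}
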